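\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\ls{\lesssim}
\def\np{\nabla^{\perp}}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\bu{\mathbf u}
\def\bfm{\mathbf m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A Short Proof of the Prandtl Expansion]{A Short Proof of the Prandtl Expansion for Steady Compressible Navier--Stokes--Fourier Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo and Wang on the validity of the Prandtl expansion for steady compressible Navier--Stokes--Fourier flows at small Mach number. Both thermal wall conditions, the original inflow and outflow conditions, and the weighted remainder bound are retained. We use maximal regularity norms, in which the system is a small perturbation of three model problems. The Orr--Sommerfeld problem is estimated with two multipliers. The pressure and the pseudo entropy are constructed by applying the Lax--Milgram theorem to one first derivative of each.
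\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
At high Reynolds number a gas is expected to follow an Euler flow away from a wall, and to adjust its velocity and temperature within a thin layer. Guo and Wang \cite{GW} proved this for steady plane flows of small Mach number. Our purpose is to give a simpler proof of their theorem.

In the variables $(x,Y)\in(0,L)\times\mathbb R_+$ the equations are
\begin{equation}\label{NSF}
\begin{cases}
\dv(\rho^\e U^\e)=0,\qquad p^\e=\rho^\e T^\e,\\
\rho^\e U^\e\cdot\nabla U^\e+\nabla p^\e=\e\mu\Delta U^\e+\e\lambda\nabla\dv U^\e,\\
\rho^\e U^\e\cdot\nabla T^\e+p^\e\dv U^\e=\e\kappa\Delta T^\e+\e\Phi(\nabla U^\e),
\end{cases}
\end{equation}
where $\mu,\lambda,\kappa>0$ and $\Phi(\nabla U)=\frac\mu2|\nabla U+\nabla U^t|^2+(\lambda-\mu)|\dv U|^2$. At $Y=0$,
\begin{equation}\label{wall}
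U^\e=0,\qquad \pa_YT^\e=0\ \ \text{(NT)}\quad\text{or}\quad T^\e=T_b(x)\ \ \text{(DT)}.
\end{equation}
Write $U^\e=(u^\e,\sqrt\e v^\e)$. Let $a$ be the speed at infinity, which is comparable to the Mach number. Set
\begin{gather*}
y=\frac Y{\sqrt\e},\quad z=\frac x{\sqrt\e},\quad t=\frac xa,\qquad
\delta=\frac{\sqrt\e}a,\quad \nu=a^2\delta,\quad \ell=\frac La,\quad \Lambda=\frac\ell\delta .
\end{gather*}
From now on $\nabla=(\pa_z,\pa_y)$, $\np=(\pa_y,-\pa_z)$, $\Delta=\pa_z^2+\pa_y^2$, $\curl f=\pa_yf_1-\pa_zf_2$, and $\pa_t=\delta^{-1}\pa_z$. The domain is $\Omega=\{0<z<\Lambda,\ y>0\}$, with inflow side $\Gamma_0$, outflow side $\Gamma_L$ and wall $\Gamma_b$. Fix $l\ge1$ and a smooth weight $\varpi=\varpi(Y)\cong\la Y\ra^{l+1}$ equal to $1$ for $Y\le1$. Put $d=(\la y\ra^{-1}+\delta)\la Y\ra^{-l-3}$.

As in \cite{GW}, the starting point is the expansion $(\rho_s,u_s,v_s,T_s)$ of high order $n$ around an Euler shear flow, constructed in \cite{GW2}. It differs by $O(\sqrt\e)$ from its leading part $(\rho_e^0+\rho_p^0,\,u_e^0+u_p^0,\,v_e^1+v_p^0,\,T_e^0+T_p^0)$, and we use only the following further properties. It satisfies \eqref{wall}. The field $\rho_s(u_s,v_s)-A_s$ is divergence free in $(x,y)$, for some $A_s$ vanishing on $\Gamma_b$. Both $A_s$ and the residuals in the momentum and energy equations are $O(\e^n\la Y\ra^{-l-3})$, together with their derivatives. Finally, with $p_s=\rho_sT_s$ and $\pa=\pa_t^i\pa_y^j$, $i+j\le10$,
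\begin{equation}\label{back}
\begin{gathered}
u_s\cong a\min(y,1),\qquad |\rho_s-1|+|T_s-1|\ls a,\qquad |\pa(p_s-1)|\ls\delta,\\
|\pa v_s|\ls1,\qquad|\pa v_{sy}|\ls d,\qquad
|\pa(\rho_s,u_s,\sqrt\e v_s,T_s)|\ls ad\quad\text{if } i+j\ge1 .
\end{gathered}
\end{equation}
These are the standing bounds of \cite[\S1.1]{GW}, weakened by writing $a\pa_x$ for $\pa_x$. (There the leading pressure equals $1$, and $v_s$ has a constant limit at infinity.)

\subsection{Outline of the method and main theorem}
We use the stream function $\phi$ and the pseudo entropy $S$ of \cite{GW}:
\begin{equation}\label{unk}
\begin{gathered}
\rho^\e(u^\e,v^\e)=\rho_s(u_s,v_s)-A_s+a(\phi_y,-\phi_x),\qquad p^\e=p_s+p,\qquad T^\e=T_s+T,\\
S=T-\frac p{2\rho_s}-\frac{T_{sy}}m\phi,\qquad m=\frac{\rho_su_s}a .
\end{gathered}
\end{equation}
The continuity equation then holds identically. The remainder of \cite{GW} is $\e^{-N_0}(a\phi,p,S)$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The boundary conditions of \cite{GW} are $p(0,0)=S(0,0)=0$ and
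\begin{gather}
\phi=\phi_y=0\ \text{on }\Gamma_b,\qquad \phi=\phi_{zz}=0\ \text{on }\Gamma_0,\qquad \phi_z=\phi_{zzz}=0\ \text{on }\Gamma_L,\label{bcphi}\\
\nu^{-1}p_z+\tfrac\lambda2\alpha\Delta p=b\ \text{ on }\Gamma_0,\qquad \alpha=u_s/(ap_s),\label{bcp}\\
\begin{aligned}
&\text{NT:}&& T_y=0\ \text{on }\Gamma_b,&& S=-\chi(y)p/(2\rho_s)\ \text{on }\Gamma_0,&& S_z=0\ \text{on }\Gamma_L,\\
&\text{DT:}&& T=0\ \text{on }\Gamma_b,&& S=0\ \text{on }\Gamma_0,&& 2mS_t-\kappa S_{yy}=\mathfrak G\ \text{on }\Gamma_L .
\end{aligned}\label{bcS}
\end{gather}
Here \eqref{bcp} is their viscous inflow condition $(\mu+\lambda)u_s\Delta p=-\sigma p_s\mathbf d_{11}B$, with their value $\sigma=2+2\mu/\lambda$. The expressions $b$ and $\mathfrak G$ depend on $(\phi,p,T)$. The few properties of them that we need are listed in Definition \ref{adm}.

The proof rests on four observations.

\smallskip\noindent$\bullet$ \emph{Maximal regularity norms.} In \cite{GW} the unknowns are estimated one $x$-derivative above the energy level. There many coupling terms lose a factor $\sqrt\e$ and must be integrated by parts one at a time. We use weaker norms, adapted to right-hand sides in $L^2$. In these norms the couplings are either small or triangular, and the convective coefficient can be frozen in $x$. The norm of \cite{GW} is recovered at the end at the cost of a fixed power of $\e$, which the residual $\e^n$ absorbs.

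\smallskip\noindent$\bullet$ \emph{A multiplier for the stream function.} With $u,q$ as in \eqref{defq}, $r=q_t$ and $c=1/u'(0)$, the multiplier
\[
c^2\dv(u^2\nabla r)-r-cur_y
\]
is coercive against the Rayleigh operator, and its critical commutators with $\Delta^2$ cancel. Together with the multiplier of Guo and Iyer \cite{GI}, it gives the whole $H^4$ estimate.

\smallskip\noindent$\bullet$ \emph{Variational problems for $p_y$ and $S_z$.} The second order boundary conditions are natural conditions for these derivatives. No artificial viscosity is needed, and NT and DT are treated together.

\smallskip\noindent$\bullet$ \emph{Weak compactness.} The nonlinear problem is solved by the Schauder--Tychonoff theorem, so no higher regularity is needed to estimate differences.

\begin{theorem}[Main Theorem]\label{main}
Let $n$ be large, let $a$ be small, and let $0<\e\ll L\ll a$. For both NT and DT, problem \eqref{NSF}--\eqref{wall} has a strong solution of the form \eqref{unk} satisfying $p(0,0)=S(0,0)=0$, \eqref{bcphi}--\eqref{bcS}, and
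\begin{equation}\label{bound}
\|\varpi\phi\|_{H^4}+\|\varpi\nabla(p,S)\|_{H^1}+\|\varpi u_s\nabla^3(p,S)\|_{L^2}
+\|\varpi u_s^{3/2}\Delta p_y\|_{L^2(\Gamma_L)}\le\e^{\,n-C},
\end{equation}
where $C$ is an absolute constant. In particular, given $N_0$, if $n$ is large then the weighted norm $\mathbf X^\e$ of \cite{GW} obeys
\begin{equation}\label{Xbound}
\|\e^{-N_0}(a\phi,p,S)\hat w_0^\e\|^2_{\mathbf X^\e}\ls\e^{N_0},\qquad \hat w_0^\e=1+Y(1+Y)^l,
\end{equation}
and
\begin{equation}\label{Linf}
\|(\rho^\e-\rho_e^0-\rho_p^0,\ u^\e-u_e^0-u_p^0,\ v^\e-v_e^1-v_p^0,\ T^\e-T_e^0-T_p^0)\|_{L^\infty}\ls\sqrt\e .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{GW}. The proof applies to every admissible pair $(b,\mathfrak G)$, and it uses no estimate or solvability result from \cite{GW} or \cite{GI}.
\end{remark}

\subsection{Literature review}
\noindent$\bullet$ \emph{Incompressible flows.} Guo and Nguyen \cite{GN} justified the expansion over a moving plate by testing with a quotient of the velocity. For a wall at rest, see G\'erard-Varet and Maekawa \cite{GM}, Guo and Iyer \cite{GI}, Gao and Zhang \cite{GZ}, and Iyer and Masmoudi \cite{IM}. Step 1 in the proof of Theorem \ref{OS} is the quotient estimate of \cite{GI}, and the quotient of the stream function is used in \cite{GZ}. Guo and Yang \cite{GY} test with a weighted Rayleigh term in a channel problem. Conditions \eqref{bcphi} have recently been used for axisymmetric flows \cite{GLMZ}. Lemma \ref{Airy} is a standard Airy resolvent bound; compare \cite{GM}.

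\smallskip\noindent$\bullet$ \emph{Compressible flows.} The closest work is \cite{GW}. We owe to it the unknowns and the cancellations they produce, the boundary conditions, the div--curl strategy, the good sign of the pressure boundary terms, and the idea of estimating $\Delta p$ with a cutoff near the inflow. Iterations between model operators are used for isentropic shear layers in \cite{YZ,LYZ}. Avoiding the loss of a derivative by compactness is classical for steady compressible flows; see for instance \cite{V}. A work entitled \emph{Steady Prandtl expansion for subsonic flows} is cited in \cite{MW}. We have not seen it, and our argument is confined to small Mach number.

\smallskip\noindent\emph{Organization of the paper.} Section \ref{s2} fixes the norms and Section \ref{s3} the iteration. The model problems are solved in Sections \ref{s4}--\ref{s6}, and Theorem \ref{main} is proved in Section \ref{s7}. Appendix \ref{app} contains the estimates of the source terms.

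\section{Preliminaries: Norms and Elementary Estimates}\label{s2}

\subsection{Conventions and inequalities}
Constants in $\ls$ and $O(\cdot)$ are independent of $a,L,\e$. We write $o(1)$ for a quantity which, for fixed $a$, is as small as we wish when first $L$ and then $\e$ are small. Exponents $C$ are absolute.

We write $\la\cdot,\cdot\ra$ for the product of $L^2(dz\,dy)$, $\|\cdot\|$ for the $L^2(\Omega)$ norm, and $\|\cdot\|_0,\|\cdot\|_L$ for the $L^2$ norms on $\Gamma_0,\Gamma_L$. \emph{From now on all norms carry the weight $\varpi$, unless we state that $\varpi=1$.} Note that $|\pa_y^j\varpi|\ls\delta^j\varpi$. The space $H^1_b$ consists of the $H^1$ functions vanishing on $\Gamma_b$.

Regard $m$ as a function of $(t,y)$. Choose a smooth $\varsigma:[0,\Lambda]\to[0,\Lambda]$, constant near both ends, such that $\varsigma(z)-z$ and its derivatives are uniformly bounded. Define
\begin{equation}\label{defq}
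u(y)=m(\ell,y),\qquad \tilde m=m(\delta\varsigma(z),y),\qquad q=\phi/\tilde m,\qquad \varphi=uq .
\end{equation}
Then $\varphi$ satisfies \eqref{bcphi} if and only if $\phi$ does. By \eqref{back}, for $j\ge1$,
\begin{equation}\label{um}
u\cong\min(y,1),\quad |u^{(j)}|\ls d,\quad \frac mu-1,\ \frac{\tilde m}u-1=O(\ell d),\quad
\frac{\tilde m-m}u,\ \frac{\pa_z^j\tilde m}u=O(\delta d),
\end{equation}
and the last two bounds persist under $\nabla$.

For $0<\varrho\le1$ and $\theta\in\{\frac12,1\}$ we have the usual Hardy and trace inequalities
\begin{gather}
\|X\|\ls\|uX_y\|+\|uX\|,\qquad \|X\|\ls\varrho^{-\theta}\|u^\theta X\|+\varrho\|X_y\|,\qquad \|X\|^2\ls\|uX\|\|X\|_{H^1},\label{H1}\\
\|X/u\|_{H^j}\ls\|X\|_{H^{j+1}},\qquad \|dX/u\|\ls\|\nabla X\|,\label{H2}\\
\|u^{\frac{i+j}2}X\|_0^2+\|u^{\frac{i+j}2}X\|_L^2\ls\|u^iX\|\big(\|u^jX_z\|+\|u^jX\|\big).\label{tr}
\end{gather}
In \eqref{H2}, $X$ vanishes on $\Gamma_b$, and for the second inequality also on a lateral side, so that $\delta\|X\|\le\ell\|X_z\|$. The last term of \eqref{tr} can be dropped if $X$ vanishes on a lateral side. Taking $\varrho$ to be a small multiple of $\xi^{-1/3}$ and interpolating $\|X_y\|$ gives
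\begin{equation}\label{int}
\xi^{2/3}\|X\|+\xi^{1/3}\|X_y\|\ls\xi\|uX\|+\|X_{yy}\|\qquad(\xi\ge1).
\end{equation}
Boundary integrals containing a tangential derivative of an $H^1$ function are understood through
\begin{equation}\label{J}
J(X,X'):=\int_\Omega(X_zX'_y-X_yX'_z)=\int_{\pa\Omega}X\,dX' .
\end{equation}

Let $\xi_j=(j+\frac12)\pi/\ell$, $j\ge0$. If $X=\sum X_j$ is expanded in the basis $\sin\xi_jt$ or $\cos\xi_jt$, put $|X|_s^2=\sum\xi_j^{2s}\|X_j\|^2$. We use sines for $q,\varphi$ and differentiate termwise, which \eqref{bcphi} permits. For $s=\frac13$ both bases give the $H^{1/3}(0,\ell;L^2_y)$ norm, because boundary conditions do not affect the interpolation spaces $[L^2,H^1]_s$ when $s<\frac12$ \cite[Ch.~1, \S11]{LM}. By scaling, the equivalence is uniform in $\ell$, and
\begin{equation}\label{frac}
|X|_{1/3}\ls\ell^{-1/3}\|X\|+\ell^{2/3}\|X_t\|,\qquad |cX|_{1/3}\ls(\sup|c|+\ell\sup|c_t|)\,|X|_{1/3}.
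\end{equation}

\subsection{Function spaces and norms}
Let $\tau_s=1/\rho_s$, let $\beta=\frac12(1+\chi(z)\chi(y))$ for NT, and let $\beta=\frac12$ for DT. We replace $S$ by
\begin{equation}\label{Theta}
\Theta=S+(\beta-\tfrac12)\tau_sp,\qquad\text{so that}\qquad T=\Theta+(1-\beta)\tau_sp+T_{sy}\phi/m .
\end{equation}
In both cases the inflow condition becomes $\Theta=0$. Define
\begin{gather*}
\|X\|_\cH=a^{-3/2}\|X\|+\|uX_y\|+\delta\|uX_z\|,\qquad
\|X\|_\cK=\|X\|+\|X_y\|+\delta\|\nabla X\|_\cH,\\
[X]=\sqrt\delta\,\big(a^{-3/2}\|X/\sqrt u\|_0+\|\sqrt uX_y\|_0\big).
\end{gather*}
The factor $a^{-3/2}$ offsets a loss $a^{-2}$ caused by an inflow layer of width $\nu$ in $\Delta p$; see \eqref{wz}. By \eqref{tr},
\begin{equation}\label{br}
[X]\ls\|X\|_\cK+a^{-3/2}\big(\delta\|X\|_{H^1}\|X/u\|\big)^{1/2},\qquad \delta\|X\|_{H^1}\ls a^{3/2}\|X\|_\cK .
\end{equation}
Let $\mathbb X$ be the space of $(q,p,\Theta)$ such that $\varphi$ satisfies \eqref{bcphi}, $p(0,0)=0$, $\Theta|_{\Gamma_0}=0$, and $N=N_q+N_p+N_\Theta<\infty$, where
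\begin{gather*}
N_q=\|\nabla^4\varphi\|+\|u^2\nabla^2q_t\|+\|u\nabla q_t\|,\\
N_p=\nu^{-1}\big(\|\nabla p\|+\|\nabla p_y\|\big)+\|\nabla^2p\|_\cH,\qquad
N_\Theta=\|\nabla^2\Theta\|_\cH+\|u\Theta_t\|_\cH .
\end{gather*}
The norm $N$ is equivalent to a Hilbert norm. We also use $N'=N_\Theta+\|\Delta p\|_\cH$, which will be much smaller than $N$.

\begin{lemma}\label{lq}
With $r=q_t$,
\begin{gather}
\|u\nabla^4q\|+\|\nabla^3q\|+|(\nabla^2q,\nabla^3\varphi)|_{1/3}+|(dq,\nabla q,\nabla\varphi,\nabla^2\varphi)|_{2/3}\ls N_q,\label{q1}\\
\|r\|\ls\Lambda N_q,\qquad\|\sqrt ur\|_0^2\ls\Lambda N_q^2,\qquad \|\nabla r\|^2+\|r/\sqrt u\|_0^2\ls\delta^{-1}N_q^2 .\label{q2}
\end{gather}
For the sine series of $\Theta$ we have $|\Theta|_{2/3}+|\Theta_y|_{1/3}\ls a^{3/2}N_\Theta$.
\end{lemma}

\begin{proof}
For \eqref{q1} we may assume that $q$ is a single mode, of frequency $\xi\ge1/\ell$. By \eqref{H2} and interpolation,
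\[
\|u\nabla^4q\|+\|\nabla^3q\|\ls\|\nabla\varphi\|_{H^3}\ls N_q+\|\nabla q\|.
\]
Hence \eqref{int}, applied to $\nabla q$, gives $\|\nabla q\|\ls\xi^{-2/3}N_q$, and then $\|\nabla^2q\|\ls\xi^{-1/3}N_q$. Next, $\|u\nabla^2q\|^2\le\|u^2\nabla^2q\|\|\nabla^2q\|\ls\xi^{-4/3}N_q^2$. This bounds $\nabla^2\varphi$, and $\nabla^3\varphi$ follows by interpolation. The bound for $\Theta$ is \eqref{int}.

Since $r$ vanishes on $\Gamma_b\cup\Gamma_L$, \eqref{H1} and \eqref{tr} give
\[
\|r\|\ls\Lambda\|u\nabla r\|,\qquad \|\sqrt ur\|_0^2\ls\|r\|\|ur_z\|,\qquad \|\nabla r\|^2\ls\delta^{-1}\|u\nabla r\|\|\nabla q_z\|_{H^1}.
\]
The part of $\|r/\sqrt u\|_0^2$ with $y\le1$ is $\ls\|r_z\|\|dr/u\|\ls\|\nabla r\|^2$, and the rest is $\ls\|\sqrt ur\|_0^2$.
\end{proof}

\subsection{Lower order and negligible terms}
A \emph{coefficient} is a function of $(z,y)$ that is $O(1)$ together with its derivatives. A \emph{lower order term} is a linear combination, with such coefficients, of
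\[
\nabla\phi,\quad\nabla^2\phi,\quad d\,\phi/m,\quad\nabla(\phi/m),\quad d\,p,\quad\nabla p,\quad d\,T,\quad\nabla T .
\]
Let $\mathcal J=(p,T,\nabla\phi/u,\nabla^2\phi,u\nabla p,u\nabla T)$. A \emph{negligible term} is a finite sum of expressions $\e^{n-C}c\,\la Y\ra^{-l-3}$ and $\e^{-C}cXX'$. Here $c=c(z,y,\mathcal J)$ is bounded with its derivatives for small $\mathcal J$, the factor $X$ is $\e^n$ or an entry of $\mathcal J$, and $X'$ is of lower order. Put $\mathfrak r=\e^{-C}(\e^n+N^2)$.

\begin{lemma}\label{low}
We have $\|d\,p\|\ls\ell N_p$, and $\beta p$ obeys the bounds for $p$ contained in $N_p$. Every lower order term $X$ satisfies
\[
\|X\|=o(1)N,\qquad \|X\|_{H^1}+\|X\|_\cH+\|X\|_\cK\ls a^{3/2}N .
\]
If $N\le\e^C$, every negligible term $X$ satisfies $\|X\|_{H^1}+\|u\nabla^2X\|\le\mathfrak r$.
\end{lemma}

\begin{proof}
Since $p(0,0)=0$, we have $|p(0,y)|\le\sqrt y\,\|p_y\|_0\ls\sqrt y\,\nu N_p$. Also $\|p-p(0,\cdot)\|\le\Lambda\nu N_p$. Therefore
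\[
\|d\,p\|\ls\big(a^2\ell+\sqrt\Lambda\,\nu(a^{-1}+|\log\e|)\big)N_p\ls\ell N_p .
\]
In the same way $\|p\|_{L^2((0,2)^2)}\ls\nu N_p$, which controls the terms where $\beta$ is differentiated. The bounds on lower order terms now follow from \eqref{Theta}, Lemma \ref{lq} with $\xi_j\ge1/\ell$, the inequality $\|\nabla^2(p,\Theta)\|\ls a^{3/2}N$, and $\|\Theta_z\|^2\ls\|u\Theta_z\|\|\Theta_z\|_{H^1}\ls\delta N^2$.

The entries of $\mathcal J$ have norm at most $\e^{-C}N$ in $\mathcal A=\{X\in L^\infty:\nabla X\in H^1\}$, taken without weight. For $p$ this uses $p(0,0)=0$ and $1/\varpi\in L^2_y$. As $H^1\subset L^4$ and $H^2\subset L^\infty$, the space $\mathcal A$ is stable under products and smooth compositions, and its elements multiply $\{X\in H^1:uX\in H^2\}$. This gives the last claim.
\end{proof}

\section{Reformulation and Iteration Scheme}\label{s3}

\subsection{The remainder equations}
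Put $\bu=U^\e/a$, $\tau=T^\e/p^\e$, $\bfm=\bu/\tau$ and $V=\bu/p^\e$. Then $\bfm=(m,\delta\rho_sv_s)+\np\phi$ up to the term $A_s$, and $\dv\bu=\bfm\cdot\nabla\tau$. The system \eqref{NSF} becomes
\begin{equation}\label{scaled}
\begin{gathered}
\delta^{-1}\bfm\cdot\nabla\bu+\nu^{-1}\nabla p^\e-\mu\Delta\bu-\lambda\nabla\dv\bu=0,\\
\kappa\Delta T^\e=\delta^{-1}(2\bfm\cdot\nabla T^\e-\bu\cdot\nabla p^\e)-a^2\Phi(\nabla\bu).
\end{gathered}
\end{equation}
Write the second equation as $\kappa\Delta T=\mathcal Q$. In the first, insert $\bu=\tau\bfm$ and use
\[
\mu V\Delta X+\lambda(V\cdot\nabla)\nabla X=(\mu+\lambda)V\Delta X-\lambda(V_1\np X_y-V_2\np X_z)
\]
for $X=p,T$. After replacing $\Delta T$ by $\mathcal Q/\kappa$, it reads
\begin{multline}\label{mom}
\nu^{-1}\nabla p-\mu\tau\np\Delta\phi+(\mu+\lambda)V\Delta p-\lambda(V_1\np p_y-V_2\np p_z)\\
+\lambda\tau^{-1}(V_1\np T_y-V_2\np T_z)+\mathcal B=0 .
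\end{multline}
The expressions $\mathcal B,\mathcal Q$ contain derivatives of $\phi$ of order at most two and of $p,T$ of order at most one. Products of derivatives of $p,T$ occur only with factors $\bfm$, in all but one place. By Taylor's formula, $\mathcal B$ and $\mathcal Q$ are therefore linear up to negligible terms.

\begin{definition}\label{adm}
The pair $(b,\mathfrak G)$ is \emph{admissible} if
\begin{enumerate}
\item up to lower order and negligible terms, $b=c\,u^2p_t$ and $\mathfrak G=c'\,T_{sy}(\phi/m)_{yy}$, with coefficients $c,c'$;
\item $b=-\mathcal B_1$ on $\Gamma_b$.
\end{enumerate}
\end{definition}

The pair of \cite{GW} is admissible. In their notation
\[
ab=\e^{N_0}\big\{(1-\mathbf d_{11})p^{(\e)}_x-g_1+\mathfrak h_1+\mathfrak N_{11}\big\},\qquad 1-\mathbf d_{11}=u_s^2/(2T_s)+O(\e u_s).
\]
The contribution of $g_1$ is of lower order apart from a residual, and the contributions of the nonlinear terms $\mathfrak h_1,\mathfrak N_{11}$ are negligible. Property (2) is the defining property of their unknown $B$: on the wall, $\mathbf d_{11}B$ is the first momentum equation without its third order term. Their $\mathfrak G$ is
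\[
\kappa p_s^{-1}T_{sy}\Big(\frac{p_s\phi}m\Big)_{yy}+2\kappa(p_s^{-1}T_{sy})_y\Big(\frac{p_s\phi}m\Big)_y+\frac\kappa2\tau_{syy}\,p+\mathfrak M_0,
\]
where $\mathfrak M_0$ is a lower order combination of $p,T,p_y,T_y,\phi_y,\phi_{yy}$.

\subsection{Scheme}
Define
\[
\cP p=\nu^{-1}\nabla p+(\mu+\lambda)(V\Delta p+V_2\np p_z)-\lambda\beta u\np p_y,
\]
and note that $V\Delta p+V_2\np p_z=(V_1\Delta p,0)+V_2\nabla p_y$. Given $(q,p,\Theta)\in\mathbb X$, compute $V,b,\mathfrak G$, the vector $f=g+h+k$ and the scalar $F$, where
\begin{align*}
g&=u^2\np q_t-\mathcal B,\qquad\qquad k=\mu(\tau\np\Delta\phi-\np\Delta\varphi)-(\lambda u\Theta_{yy},0),\\
h&=\mu V_2\np p_z+\lambda(V_1-\beta u)\np p_y-\lambda\tau^{-1}(V_1\np T_y-V_2\np T_z)+(\lambda u\Theta_{yy},0),\\
F&=2u\Theta_t-\mathcal Q+\kappa\big(\Delta T-\Delta\Theta-(1-\beta)\Delta p\big).
\end{align*}
By \eqref{bcphi}, $\Theta|_{\Gamma_0}=0$ and Definition \ref{adm},
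\begin{equation}\label{van}
h=0\ \text{ and }\ b=g_1\ \text{on }\Gamma_b,\qquad k_1=0\ \text{on }\Gamma_0,\qquad k_2=0\ \text{on }\Gamma_L .
\end{equation}
We define the next iterate $(\hat q,\hat p,\hat\Theta)\in\mathbb X$ by solving, in this order,
\begin{gather}
u^2\np\hat q_t-\mu\np\Delta\hat\varphi+\cP\hat p=f,\qquad \nu^{-1}\hat p_z+\tfrac\lambda2\alpha\Delta\hat p=b\ \text{on }\Gamma_0,\label{it1}\\
2u\hat\Theta_t-\kappa\Delta\hat\Theta=F+\kappa(1-\beta)\Delta\hat p .\label{it2}
\end{gather}
With $\vartheta=-\chi(2y)(1-\beta)\tau_s\hat p$, the remaining conditions for \eqref{it2} are
\begin{equation}\label{it3}
\begin{aligned}
&\text{NT:}&&\hat\Theta_y=\vartheta_y\ \text{on }\Gamma_b,&&\hat\Theta_z=0\ \text{on }\Gamma_L,\\
&\text{DT:}&&\hat\Theta=\vartheta\ \text{on }\Gamma_b,&&2u\hat\Theta_t-\kappa\hat\Theta_{yy}=\mathfrak G\ \text{on }\Gamma_L .
\end{aligned}
\end{equation}
A fixed point solves \eqref{scaled} and \eqref{bcphi}--\eqref{bcS}. Here we use that $m=u$ on $\Gamma_L$, that $\phi/m=0$ on $\Gamma_b$, and that $T_{sy}=0$ on $\Gamma_b$ for NT.

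\section{Solvability and Uniform Estimate for the Stream Function}\label{s4}

Let $\|F\|_*$ be the supremum of $\la\varpi F,q_t\ra$ over all $q$ such that $uq$ satisfies \eqref{bcphi} and the unweighted norm $N_q$ is at most $1$.

\begin{theorem}\label{OS}
For $F\in L^2$, the equation
\[
\dv(u^2\nabla q_t)-\mu\Delta^2\varphi=F,\qquad\varphi=uq,
\]
has a unique solution $\varphi\in H^4$ satisfying \eqref{bcphi}, and $N_q\ls\|F\|+\|F\|_*$.
\end{theorem}

\begin{proof}
Let $\varpi=1$ until Step 4. Write $r=q_t$, $\psi=ur$, $\omega=\Delta\varphi$, and $R=\dv(u^2\nabla r)=u\omega_t-u''\psi$. We have
\[
r=\nabla\psi=0\ \text{on }\Gamma_b,\qquad r_z=\omega=0\ \text{on }\Gamma_0,\qquad r=\omega_z=0\ \text{on }\Gamma_L .
\]

\emph{Step 1. The multiplier $r_z$.} First, $\la R,r_z\ra=\frac12\|ur_y\|_0^2+\frac12\|ur_z\|_L^2\ge0$. Second, we integrate by parts mode by mode and use
\[
\int_0^\infty(ur)_{yyyy}\,r\,dy=u'(0)r_y(0)^2+\int_0^\infty\big(ur_{yy}^2-2u''r_y^2-u'''rr_y\big)dy .
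\]
This gives $-\la\Delta^2\varphi,r_z\ra\ge\delta Q^2-C\delta\|\nabla r\|^2$, where $Q=\|\sqrt u\nabla^2r\|$. Put $M=\|u\nabla^2r\|+N_q$. By \eqref{H1} and \eqref{H2}, $\|\nabla r\|+\|\nabla\psi\|_{H^1}\ls M$. Thus $Q^2\ls\delta^{-1}\|F\|M+M^2$. H\"older's inequality gives $\|u\nabla^2r\|^3\le\|u^2\nabla^2r\|Q^2$, so $M^3\ls N_q(\delta^{-1}\|F\|M+M^2)$. Hence
\begin{equation}\label{M}
\delta M^2\ls\|F\|N_q+\delta N_q^2 .
\end{equation}

\emph{Step 2. The main multiplier.} Let $c=1/u'(0)\cong1$ and $\zeta=c^2R-r-cur_y$. Then
\begin{equation}\label{coer}
\la R,\zeta\ra=c^2\|R\|^2+\|u\nabla r\|^2-c\la R,ur_y\ra\ge\tfrac12\big(c^2\|R\|^2+\|u\nabla r\|^2\big).
\end{equation}
For the viscous term write $\zeta=c^2(u\omega_t-u'\psi_y)+\zeta'$, where
\[
\zeta'=\big(c^2(u'^2-uu'')-1\big)r+(c^2u'-c)\,ur_y=O(u)r+O(u^2)r_y .
\]
Integration by parts gives
\begin{align*}
-\la\Delta\omega,u\omega_t\ra&=\tfrac1{2\delta}\big(\|\sqrt u\omega_z\|_0^2+\|\sqrt u\omega_y\|_L^2\big)+\la u'\omega_y,\psi_{yy}+\psi_{zz}\ra,\\
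\la\Delta\omega,u'\psi_y\ra&=-\la\omega_y,u'\psi_{yy}+u''\psi_y\ra-\la u'\omega_z,\psi_{zy}\ra-\int_{\Gamma_0}u'\omega_z\psi_y .
\end{align*}
The terms with $\psi_{yy}$ cancel, and $\omega_y\psi_{zz}-\omega_z\psi_{zy}=(\omega_y\psi_z)_z-(\omega_z\psi_z)_y$. Therefore
\begin{align*}
-\la\Delta\omega,\zeta\ra={}&\tfrac{c^2}{2\delta}\big(\|\sqrt u\omega_z\|_0^2+\|\sqrt u\omega_y\|_L^2\big)
+c^2\!\int_{\Gamma_L}u'\omega_y\psi_z+\int_{\Gamma_0}\omega_z(\zeta'-c^2u'\psi_y)\\
&+\la\nabla\omega,\nabla\zeta'\ra+c^2\la u'',\omega_z\psi_z-\omega_y\psi_y\ra .
\end{align*}
By Young's inequality, \eqref{tr} and \eqref{q2}, the first line is at least
\[
-C\delta\big(\|\psi_z/\sqrt u\|_L^2+\|(\psi_y,\zeta')/\sqrt u\|_0^2\big)\ge-C\big(\delta M^2+\ell N_q^2\big).
\]
The second line equals $O(\|\nabla\omega\|N_q)-c^2\la\omega_y,uu'''r\ra$. By \eqref{q1} we have $\|\nabla\omega\|\ls\ell^{1/3}N_q$ and
\[
|\la\omega_y,uu'''r\ra|=|\la\omega,(uu'''r)_y\ra|\ls|\omega|_{1/3}\,|(dq,q_y)|_{2/3}\ls\ell^{1/3}N_q^2 .
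\]
Finally $|\la F,\zeta\ra|\ls(\|F\|+\|F\|_*)N_q$. With \eqref{M} and \eqref{coer} we obtain
\begin{equation}\label{RE}
\|R\|^2+\|u\nabla r\|^2\ls(\|F\|+\|F\|_*)N_q+o(1)N_q^2 .
\end{equation}

\emph{Step 3. Elliptic estimates.} Every plane vector field satisfies
\begin{equation}\label{dc}
|\nabla Z|^2+2\det\nabla Z=(\dv Z)^2+(\curl Z)^2,\qquad 2\det\nabla Z\le|\nabla Z|^2 .
\end{equation}
For $Z=u^2\nabla r$ we have $J(Z_1,Z_2)=0$ and $\curl Z=2uu'r_z$. So $\|u^2\nabla^2r\|\ls\|R\|+\|u\nabla r\|$. Also $\|\nabla^4\varphi\|\ls\|\Delta^2\varphi\|\ls\|R\|+\|F\|$. Indeed, each mode can be rescaled to $(\pa_y^2-1)^2$ with clamped data on $\mathbb R_+$. Together with \eqref{RE}, this proves the estimate.

\emph{Step 4. Existence and weights.} Fix $\e$ and let $0\le s\le u(\infty)$. Testing $s\Delta\varphi_t-\mu\Delta^2\varphi$ with $\varphi_{zz}$ bounds $\|\nabla^2\varphi_z\|$, hence $\|\varphi\|_{H^4}$, uniformly in $s$. This operator is invertible for $s=0$ by Fourier series, and so for $s=u(\infty)$ by continuity. Our operator differs from the latter by a compact one and is injective. It is therefore invertible.

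For the weight $\varpi$, the function $\varpi q$ solves the same problem with source $\varpi F$ plus a commutator. On the support of $\varpi'$ we have $|u'|\ls\delta$, so by Lemma \ref{lq} the commutator has $L^2$ norm $\ls\delta N_q$. Its dual norm is then $\ls\Lambda\delta N_q=\ell N_q$ by \eqref{q2}. A Neumann series gives the weighted result.
\end{proof}

\begin{lemma}\label{dual}
The dual norm satisfies
\begin{align}
\|X\|_*&\ls\Lambda\|X\|,&\|dX\|_*&\ls\delta^{-1/2}\|uX\|,\label{d1}\\
\|(uX)_y\|_*&\ls\|X\|,&\|X_y\|_*&\ls|X|_{1/3},\label{d2}\\
\|(uX)_z\|_*&\ls\|X\|+\sqrt\Lambda\|\sqrt uX\|_0,&\|X_z\|_*^2&\ls\delta^{-1}\|uX\|\|X\|_{H^1}.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
Pair with $r=q_t$, integrate by parts in \eqref{d2} and \eqref{d3}, and apply \eqref{H2} and Lemma \ref{lq}. The only boundary terms are on $\Gamma_0$, and terms with $\varpi'$ are covered by \eqref{d1}. The last bound also uses $\|X\|^2+\|\sqrt uX\|_0^2\ls\|uX\|\|X\|_{H^1}$.
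\end{proof}

\section{Solvability and Uniform Estimate for the Pressure}\label{s5}

In this section $\bu_s=(u_s/a,\delta v_s)$, and $V$ is any field such that, without weights,
\begin{equation}\label{V}
V=\bu_s/p_s+V',\qquad V'|_{\Gamma_b}=0,\qquad\|V'\|_{L^\infty}+\|\nabla V'\|_{H^2}\le\e^2 .
\end{equation}
Thus $V$ is uniformly Lipschitz, $|V_2|\ls\delta u$, and $V_1$ and $\alpha$ both equal $u(1+O(a))$.

\subsection{The model problem}
Put $\gamma=\lambda\beta(0,y)/(\sigma-1)$, and consider
\begin{equation}\label{P}
\begin{cases}
\Delta p+(\mu+\lambda)\nu V\cdot\nabla\Delta p=\nu G,&p(0,0)=0,\\
\nu^{-1}p_z+\gamma up_{yy}=g_1+h_1,\quad\nu^{-1}p_z+\frac\lambda2\alpha\Delta p=g_1+e&\text{on }\Gamma_0,\\
\nu^{-1}p_y+\frac\lambda2up_{zy}=g_2+h_2&\text{on }\Gamma_L\cup\Gamma_b .
\end{cases}
\end{equation}

\begin{theorem}\label{press}
Let $G\in\cH$, $g\in\cK$, $h\in H^1_b$, and $D=\delta\|G\|_\cH+\|g\|_\cK+[e]<\infty$. Then \eqref{P} has a unique solution with $\nabla p\in L^2$ and $\nabla^2p\in\cH$. It depends continuously on the data, and
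\begin{gather}
\|p\|_\cP:=\|\nabla^2p\|_\cH+\nu^{-1/2}\|\sqrt up_{zy}\|_0+\sqrt\nu\|u^{3/2}\Delta p_y\|_L\ls a^{1/2}D+\|h\|_{H^1},\label{p1}\\
\|\Delta p\|_\cH\ls a^{1/2}D+\|h_1\|_{H^1}+o(1)\|h_2\|_{H^1}.\label{p2}
\end{gather}
\end{theorem}

\begin{proof}
Let $\varpi=1$ until Step 4. The unknowns are $w=\Delta p$ and $W=\nabla p-\nu g$. With $\tilde h=h-\nu u(\gamma g_{2y},\frac\lambda2g_{1y})\in H^1_b$, problem \eqref{P} is equivalent to the pair
\begin{gather}
\begin{gathered}
\dv W=w-\nu\dv g,\qquad\curl W=-\nu\curl g,\qquad W_2=0\ \text{on }\Gamma_b,\\
W_1+\nu\gamma uW_{2y}=\nu\tilde h_1\ \text{on }\Gamma_0,\qquad W_2+\tfrac\lambda2\nu uW_{1y}=\nu\tilde h_2\ \text{on }\Gamma_L,
\end{gathered}\label{W}\\
w+(\mu+\lambda)\nu V\cdot\nabla w=\nu G,\qquad w=\frac2{\lambda\alpha}\Big(e-\frac{W_1}\nu\Big)\ \text{on }\Gamma_0 .\label{w}
\end{gather}
Given $w\in\cH$, we solve \eqref{W} for $W$ and then \eqref{w} for a new function $\hat w$. The data will enter through
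\begin{align*}
D_0&=\nu\|(G,\nabla g)\|+\sqrt\nu\big(\|e/\sqrt u\|_0+\|\tilde h\|_{H^1}\big)\ls a^{5/2}D+\sqrt\nu\|h\|_{H^1},\\
D_1&=\nu\|u(G_y,\nabla g_y)\|+\sqrt\nu\|\sqrt ue_y\|_0+\|\tilde h_1\|_{H^1}\ls aD+\|h_1\|_{H^1}.
\end{align*}

\emph{Step 1. Construction of $W$.} On the space $\{\zeta\in H^1_b:\sqrt u\zeta_y\in L^2(\Gamma_0)\}$, the Lax--Milgram theorem gives a unique $W_2$ such that
\[
\la\nabla W_2,\nabla\zeta\ra+\nu\!\int_{\Gamma_0}(\gamma uW_{2y}-\tilde h_1)\zeta_y+\frac2\lambda\int_{\Gamma_L}\frac{(W_2-\nu\tilde h_2)\zeta}{\nu u}
=\la w-\nu\dv g,\zeta_y\ra+\nu\la\curl g,\zeta_z\ra .
\]
Interior test functions show that $(w-\nu\dv g-W_{2y},\,W_{2z}-\nu\curl g)$ is a gradient, which we call $\nabla W_1$. The two boundary integrals then add up to $J(W_1,\zeta)$. By \eqref{J} this gives the lateral conditions in \eqref{W}, once the additive constant in $W_1$ is chosen suitably. Conversely, every solution of \eqref{W} arises in this way.

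Let $E_0^2=\nu^{-1}\int_{\Gamma_0}W_1^2/(\gamma u)$ and take $\zeta=W_2$. The term on $\Gamma_0$ is at least $E_0^2-CE_0D_0$, and the term on $\Gamma_L$ is treated in the same way. Since $\la w,W_{2y}\ra\le\frac14\|w\|^2+\|W_{2y}\|^2$, we get
\begin{equation}\label{E0}
E_0\le\tfrac12\|w\|+CD_0,\qquad M_0:=\|\nabla W\|+E_0+\nu^{-1/2}\|W_2/\sqrt u\|_L\ls\|w\|+D_0 .
\end{equation}

\emph{Step 2. One derivative $u\pa_y$.} On $\{y>\epsilon\}$ we have $\Delta W\in L^2$, and by \eqref{W} the traces $W_2|_{\Gamma_0}$ and $W_1|_{\Gamma_L}$ are in $H^{3/2}$. Dirichlet regularity and the div--curl equations give $W\in H^2$ away from the wall. Put
\[
Z=\eta\,\Big\{uW_y-\Big(\tfrac2\lambda\chi(\Lambda-z)\tilde h_2,\ \chi(z)\tilde h_1/\gamma\Big)\Big\},\qquad\eta=\eta_0(z)\big(1-\chi(y/\epsilon)\big),
\]
where $\eta_0=\chi$ or $\eta_0=1$. By \eqref{W},
\[
Z=\eta\Big(uW_{1y},-\frac{W_1}{\nu\gamma}\Big)\ \text{on }\Gamma_0,\qquad Z=\eta\Big(-\frac{2W_2}{\lambda\nu},uW_{2y}\Big)\ \text{on }\Gamma_L .
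\]
Let $E_1^2=\nu^{-1}\int_{\Gamma_0}\eta^2uW_{1y}^2/\gamma$. Since $|u\eta_y|\ls1$,
\[
J(Z_1,Z_2)=\frac1\nu\int_{\Gamma_0}\eta uW_{1y}\Big(\frac{\eta W_1}\gamma\Big)_y+\frac2{\lambda\nu}\int_{\Gamma_L}\eta uW_{2y}(\eta W_2)_y\ge E_1^2-CM_0(E_1+M_0).
\]
If $\eta_0=\chi$, then $\|\dv Z\|+\|\curl Z\|\le\|uw_y\|+C(M_0+D_1)$. If $\eta_0=1$, we must add $C\|\tilde h_2\|_{H^1}$. We apply \eqref{dc} to both choices and let $\epsilon\to0$:
\begin{equation}\label{E1}
E_1\le\tfrac12\|uw_y\|+C(M_0+D_1),\qquad\|u\nabla W_y\|\ls\|uw_y\|+M_0+D_1+\|\tilde h_2\|_{H^1}.
\end{equation}

\emph{Step 3. Transport and contraction.} For smooth data with compact support in $y>0$, \eqref{w} is solved along characteristics. General data follow by density from the energy estimates below, which are justified by Friedrichs' lemma. The equation itself gives
\begin{equation}\label{wz}
\delta\|u\hat w_z\|\ls a^{-2}(\|\hat w\|+\nu\|G\|)+\delta\|u\hat w_y\| .
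\end{equation}
Hence the commutator $\nu[u\pa_y,V\cdot\nabla]\hat w$ has norm $\ls\|\hat w\|+\nu\|G\|+\nu\|u\hat w_y\|$. In the energy identity for $\hat w$, the inflow term is $\frac12(\mu+\lambda)\nu\int_{\Gamma_0}V_1\hat w^2$. Its part containing $W_1$ is controlled by
\[
\frac{(\mu+\lambda)\nu}2V_1\Big(\frac{2W_1}{\lambda\alpha\nu}\Big)^2=\frac{\sigma\beta}{\sigma-1}\,\frac{V_1u}{\alpha^2}\,\frac{W_1^2}{\nu\gamma u}\le\big(2+O(a)\big)\frac{W_1^2}{\nu\gamma u},
\]
because $\sigma>2$ and $\beta\le1$. The same computation applies to $u\hat w_y$. As $\sqrt2<\frac32$,
\[
\|\hat w\|\le\tfrac32E_0+CD_0,\qquad\|u\hat w_y\|\le\tfrac32E_1+C(E_0+D_0+D_1).
\]
The outflow term $\sqrt\nu\|u^{3/2}\hat w_y\|_L$ is bounded by a multiple of the last expression. With \eqref{E0} and \eqref{E1},
\[
\|\hat w\|\le\tfrac34\|w\|+CD_0,\qquad\|u\hat w_y\|\le\tfrac34\|uw_y\|+C(\|w\|+D_0+D_1).
\]
So the affine map $w\mapsto\hat w$ is a contraction for $\|w\|+c\|uw_y\|+c'\|uw_z\|$, if $c$ and then $c'$ are small. Its fixed point satisfies $\|w\|+M_0\ls D_0$ and $\|uw_y\|+E_1\ls D_0+D_1$. By \eqref{wz}, $\|w\|_\cH\ls a^{-2}D_0+D_1$, which is \eqref{p2}. Then \eqref{p1} follows from \eqref{E1}, from $p_{zzz}=w_z-p_{zyy}$, and from $\sqrt\nu\|\sqrt ug_{1y}\|_0\ls a\|g\|_\cK$.

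\emph{Step 4. Weights.} Steps 1--3 allow arbitrary sources in $\cH$ in place of $\nu\dv g$ and $\nu\curl g$. The system for $(\varpi W,\varpi w)$ has extra terms $O(\delta)\varpi W$ in these sources, $O(\delta)u\varpi W$ in $\tilde h$, and $O(\delta)\varpi w$ in $G$. Poincar\'e's inequality in $z$ gives $\delta\|W\|\ls\ell M_0$. Thus the extra terms have size $o(1)$ relative to the solution, and a Neumann series applies.
\end{proof}

\subsection{The momentum system}
For $f=g+h+k$ and $b$ satisfying \eqref{van}, set
\begin{align*}
\mathfrak d&=\delta\|\dv f\|_\cH+\|g\|_\cK+\|b\|_\cK+[b-g_1]+\|k\|_{H^1},\\
\mathfrak D&=\|f\|+\|f_y\|+\|\curl f\|+\|\curl f\|_*+\|h\|_{H^1}+a^{1/2}\mathfrak d .
\end{align*}

\begin{proposition}\label{block}
If \eqref{V} holds and $\mathfrak D<\infty$, then \eqref{it1} has a unique solution $(q,p)$ with \eqref{bcphi}, $p(0,0)=0$ and $N_q+N_p<\infty$. It satisfies
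\[
N_q+N_p+\|p\|_\cP\ls\mathfrak D,\qquad\|\Delta p\|_\cH\ls\|h_1\|_{H^1}+a^{1/2}(\mathfrak d+\mathfrak D).
\]
\end{proposition}

\begin{proof}
For $X=\sum X_j(y)\cos\xi_jt\in H^1$ vanishing on $\Gamma_L$, let
\[
\mathsf EX=\chi(y)\sum X_j(0)e^{-(1+\delta\xi_j)y}\cos\xi_jt .
\]
Then $\mathsf EX=X$ on $\Gamma_b\cup\Gamma_L$. Parseval's identity and the trace inequality give $\|\mathsf EX\|_{H^1}+\|u\nabla^2\mathsf EX\|\ls\|X\|_{H^1}$. Next,
\[
\dv\cP p=\nu^{-1}\Delta p+(\mu+\lambda)V\cdot\nabla\Delta p+\mathcal Cp,
\]
where $\mathcal Cp$ consists of products of $\nabla V$ or $\nabla(\beta u)$ with $\nabla^2p$. By \eqref{V}, $\|\mathcal Cp\|_\cH\ls\|\nabla^2p\|_\cH$.

Given $(q,p)$, put
\begin{gather*}
g'=g-u^2\np q_t+\big(0,\mathsf E(k_2-\mu\Delta\varphi_z)\big),\qquad e=(g_1'-b)/(\sigma-1),\\
h'=h-(\mu+\lambda)\big((V_1'\Delta p,0)+V_2\nabla p_y\big),\qquad G=\dv(f-u^2\np q_t)-\mathcal Cp .
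\end{gather*}
Let $\hat p$ solve \eqref{P} with these $G,e$, and with $(b-e,g_2')$ and $(-h_1'/(\sigma-1),h_2')$ in place of $g$ and $h$. Lemma \ref{lq} and \eqref{br} show that $u^2\nabla q_t$ is $O(N_q)$ in $H^1$, in $\cK$ and in $[\,\cdot\,]$. Hence $D\ls\mathfrak d+N_q+\delta\|\nabla^2p\|_\cH$, and
\[
\|\hat p\|_\cP\ls\mathfrak D+a^{1/2}N_q+o(1)\|\nabla^2p\|_\cH .
\]
Let $\hat q$ be given by Theorem \ref{OS} with source $\curl(f-\cP\hat p)$. We have $\cP\hat p-\nu^{-1}\nabla\hat p=u(X_1,X_2)$, with $|X_1|\ls|\nabla^2\hat p|$ and $X_2=\lambda\beta\hat p_{zy}+O(\delta)\hat p_{yy}$. The curl of this field does not contain $\hat p_{zzz}$, so its $L^2$ norm is $\ls\|\hat p\|_\cP$. The same bound holds for its dual norm, by \eqref{d2}, \eqref{d3} and $\Lambda\nu\le1$. Thus $N_{\hat q}\ls\mathfrak D+\|\hat p\|_\cP$.

The map $(q,p)\mapsto(\hat q,\hat p)$ depends on $p$ only through $\nabla^2p$, and it contracts $N_q+\|\nabla^2p\|_\cH$ by a factor $O(a^{1/2})$. It therefore has a unique fixed point, with $N_q+\|p\|_\cP\ls\mathfrak D$. The bound for $\Delta p$ is \eqref{p2}.

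Let $Z\in H^1$ be the difference of the two sides of the vector equation in \eqref{it1}. Recall that $\Delta\varphi_y=k_1=0$ on $\Gamma_0$, that $\Delta\varphi_z=k_2=0$ on $\Gamma_L$, and that $\sigma\lambda/2=\mu+\lambda$. With our choice of data, $(q,p)$ is a fixed point exactly when \eqref{bcp} holds and
\[
\dv Z=\curl Z=0,\qquad Z_1=0\ \text{on }\Gamma_0,\qquad Z_2=0\ \text{on }\Gamma_b\cup\Gamma_L .
\]
These conditions give $J(Z_1,Z_2)=0$, so by \eqref{dc} they are equivalent to $Z=0$. Finally, we solve $Z=0$ for $\nu^{-1}\nabla p$ and obtain $\nu^{-1}(\|\nabla p\|+\|\nabla p_y\|)\ls\mathfrak D$.
\end{proof}

\section{Solvability and Uniform Estimate for the Pseudo Entropy}\label{s6}

\begin{theorem}\label{ent}
Let $F\in\cH$, $\mathfrak G\in H^1$ and $\vartheta\in H^2$. Assume $\vartheta|_{\Gamma_0}=0$ and $\mathfrak G=0$ for NT, and $\vartheta(0,0)=0$ for DT. Then $2u\Theta_t-\kappa\Delta\Theta=F$, with $\Theta|_{\Gamma_0}=0$ and \eqref{it3}, has a unique solution with $N_\Theta<\infty$. It satisfies
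\[
N_\Theta\ls\|F\|_\cH+\|\mathfrak G\|_{H^1}+a^{-3/2}\big(\|\mathfrak G\|_L+\|\vartheta\|_{H^2}+\|(\vartheta_t,\vartheta_{ty})\|\big).
\]
\end{theorem}

\begin{lemma}\label{Airy}
Let $\varpi=1$. Suppose that $X\in L^2_tH^2_y$, $uX_t\in L^2$, $X|_{t=0}=0$, and that $X$ or $X_y$ vanishes on $\Gamma_b$. Then $\|uX_t\|+\|X_{yy}\|\ls\|2uX_t-\kappa X_{yy}\|$.
\end{lemma}

\begin{proof}
For $\operatorname{Re}s=1$, consider $2suX-\kappa X''=F$ on $\mathbb R_+$ with the given boundary condition. Testing with $\bar X$ gives solvability and $|s|\|\sqrt uX\|^2+\|X'\|^2\ls\|F\|\|X\|$. By \eqref{H1} with $\theta=\frac12$ and $\varrho=|s|^{-1/3}$, we get $|s|^{2/3}\|X\|+|s|^{1/3}\|X'\|\ls\|F\|$. Testing with $\overline{suX}$ now yields
\[
\|suX\|^2\ls\|F\|^2+|s|\|X\|\|X'\|\ls\|F\|^2 .
\]
Extend $2uX_t-\kappa X_{yy}$ by zero to $t\in\mathbb R$, multiply by $e^{-t}$, and use Plancherel's theorem. This produces a solution on $\mathbb R$ that obeys the required bound on $(0,\ell)$. By the energy inequality it agrees, for $t<\ell$, with $X$ extended by zero.
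\end{proof}

\begin{proof}[Proof of Theorem \ref{ent}]
We may take $\varpi=1$. Indeed, conjugation by $\varpi$ adds terms $O(\delta)(\Theta,\Theta_y)$ to $F$ and $\mathfrak G$, and these have size $o(1)N_\Theta$. Put $D_0=\|F\|+\|\mathfrak G\|_L+\|\vartheta\|_{H^2}+\|(\vartheta_t,\vartheta_{ty})\|$.

\emph{Step 1. Construction of $\Xi=\Theta_z$.} Define
\[
\mathfrak a(\Xi,\zeta)=\kappa\la\nabla\Xi,\nabla\zeta\ra-\frac2\delta\la u\Xi,\zeta_z\ra+\frac2\delta\int_{\Gamma_L}u\Xi\zeta,
\quad\text{so}\quad\mathfrak a(\zeta,\zeta)=\kappa\|\nabla\zeta\|^2+\frac1\delta\int_{\Gamma_0\cup\Gamma_L}u\zeta^2 .
\]
We solve $\mathfrak a(\Xi,\zeta)=-\la F,\zeta_z\ra+\mathfrak l(\zeta)$ by the Lax--Milgram theorem, in the following settings.
\begin{itemize}
\item For NT, $\Xi$ and $\zeta$ are in $H^1$ and vanish on $\Gamma_L$, and $\mathfrak l(\zeta)=\kappa J(\vartheta_y,\zeta)$.
\item For DT, $\Xi-\vartheta_z$ and $\zeta$ are in $H^1_b$, and $\mathfrak l(\zeta)=\int_{\Gamma_L}\mathfrak G\zeta$.
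\end{itemize}
For DT we have $\|\zeta\|_L^2\ls\mathfrak a(\zeta,\zeta)$. We also have $|\mathfrak a(\vartheta_z,\zeta)|\ls D_0\,\mathfrak a(\zeta,\zeta)^{1/2}$, because $\delta^{-1}\|\vartheta_z\|_{L^2(\Gamma_0\cup\Gamma_L)}^2\ls\|\vartheta_t\|\|\vartheta\|_{H^2}$. In both cases, therefore, $\mathfrak a(\Xi,\Xi)\ls D_0^2$.

Set $\Theta=\int_0^z\Xi$. Test functions of the form $\zeta=\int_z^\Lambda\zeta'$ give the differential equation and, for NT, the wall condition. In particular $\Theta\in H^2$. For DT the wall condition follows from $\vartheta(0,0)=0$. For general $\zeta$ the weak form then reduces to
\[
\kappa J(\Theta_y,\zeta)+\int_{\Gamma_L}(2u\Theta_t-\mathfrak G)\zeta=0,
\]
which is the condition on $\Gamma_L$. These steps are reversible, so the solution is unique.

Now $2u\Theta_t-\kappa\Theta_{yy}=F+\kappa\Xi_z$. Apply Lemma \ref{Airy} to $\Theta-\vartheta$ for NT, and to $\Theta-\chi(y)\vartheta(z,0)$ for DT. We find
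\begin{equation}\label{Th0}
\|\nabla^2\Theta\|+\|u\Theta_t\|+\delta^{-1/2}\|\sqrt u\Xi\|_L\ls D_0 .
\end{equation}

\emph{Step 2. One derivative $u\pa_y$.} Take $\zeta=-(u^2\Xi_y)_y$. This is justified by difference quotients in $y$ and the cutoff $1-\chi(y/\epsilon)$, as in Section \ref{s5}. The wall data drop out, and
\[
\mathfrak a(\Xi_y,u^2\Xi_y)=\la2u'\Theta_t-F_y,u^2\Xi_{yz}\ra+\int_{\Gamma_L}\Big(\mathfrak G_y-\frac2\delta u'\Xi\Big)u^2\Xi_y .
\]
The left side is at least $\frac\kappa2\|u\nabla\Xi_y\|^2+\delta^{-1}\|u^{3/2}\Xi_y\|_L^2-CD_0^2$. By \eqref{J}, the term with $\mathfrak G_y$ is $\ls\|\mathfrak G\|_{H^1}\|u^2\Xi_y\|_{H^1}$. With \eqref{Th0} we obtain
\[
\|u\nabla\Theta_{zy}\|\ls D_1:=D_0+\|uF_y\|+\|\mathfrak G\|_{H^1}.
\]
The function $X=u\Theta_y$ vanishes on $\Gamma_0\cup\Gamma_b$ and satisfies
\[
2uX_t-\kappa X_{yy}=uF_y+\kappa u\Theta_{zzy}-2uu'\Theta_t-2\kappa u'\Theta_{yy}-\kappa u''\Theta_y .
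\]
So Lemma \ref{Airy} gives $\|u^2\Theta_{ty}\|+\|u\Theta_{yyy}\|\ls D_1$. The last derivative in $N_\Theta$ is given by the equation: $\kappa\delta u\Theta_{zzz}=2u^2\Theta_{zz}-\delta u(F_z+\kappa\Theta_{zyy})$.
\end{proof}

\section{Proof of the Main Theorem}\label{s7}

The following estimates are proved in Appendix \ref{app}.

\begin{proposition}\label{src}
Let $(q,p,\Theta)\in\mathbb X$ with $N\le\e^C$, and let $n$ be large. Then \eqref{V} holds, and the data of Section \ref{s3} satisfy
\begin{gather*}
\mathfrak d\ls N+\mathfrak r,\qquad\|h_1\|_{H^1}\ls aN+\mathfrak r,\qquad\mathfrak D\ls\sqrt{N(N'+aN)}+\mathfrak r,\\
\|F\|_\cH+\|\mathfrak G\|_{H^1}+a^{-3/2}\|\mathfrak G\|_L\ls a^{1/2}N+\mathfrak r .
\end{gather*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. An invariant set.} Proposition \ref{block} defines $(\hat q,\hat p)$. The function $\vartheta$ meets the hypotheses of Theorem \ref{ent}, and Lemma \ref{low} gives
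\[
\|\vartheta\|_{H^2}+\|(\vartheta_t,\vartheta_{ty})\|\ls\|\Delta\hat p\|+a^2N_{\hat p}.
\]
Hence $\hat\Theta$ is defined, and $N_{\hat\Theta}\ls\|\Delta\hat p\|_\cH+a^{1/2}(N+N_{\hat p})+\mathfrak r$. By Propositions \ref{block} and \ref{src}, the new iterate satisfies
\[
\hat N'\ls a^{1/2}N+\mathfrak r,\qquad\hat N\ls\sqrt{NN'}+a^{1/2}N+\mathfrak r .
\]
Let $\varrho=\e^{n-C-1}$, with $C$ the exponent in $\mathfrak r$, and let
\[
\mathfrak B=\{(q,p,\Theta)\in\mathbb X:\ N\le\varrho,\ N'\le a^{1/4}\varrho\}.
\]
For large $n$ we have $\mathfrak r\le2\e\varrho$ on $\mathfrak B$. So $\hat N\ls a^{1/8}\varrho$ and $\hat N'\ls a^{1/2}\varrho$. For small $a$ the iteration therefore maps $\mathfrak B$ into itself.

\emph{Step 2. A fixed point.} The set $\mathfrak B$ is convex, and it is compact and metrizable in the weak topology. Take a weakly convergent sequence in $\mathfrak B$. Then $(p,T)$ converges in $W^{1,4}_{\rm loc}(\overline\Omega)$ and $\phi$ converges in $C^2_{\rm loc}(\overline\Omega)$. Hence $V$ converges locally uniformly. The data $f,b,F,\mathfrak G$ are bounded, and they are linear in the highest derivatives, so they converge weakly to the data of the limit. Every weak limit point of the images thus solves \eqref{it1}--\eqref{it3} for the limit. By uniqueness, the map is weakly continuous. The Schauder--Tychonoff theorem gives a fixed point, which is the required solution.

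\emph{Step 3. The bounds.} At the fixed point $N+\|p\|_\cP\ls\varrho$. With Poincar\'e's inequality in $z$, this gives \eqref{bound}.

Up to fixed powers of $\e,L,a$, the norm $\mathbf X^\e$ is a sum of the following quantities, with the weight $\hat w_0^\e\cong\varpi$:
\begin{enumerate}
\item interior norms of derivatives of $\phi$ up to order four and of $p_s\phi/m$ up to order three, and traces of one order less;
\item interior norms of $\nabla(p,S)$, $\nabla^2(p,S)$ and $u\nabla^3(p,S)$, lateral traces of $\nabla S$ and $\sqrt u\nabla^2(p,S)$, and $\|u^{3/2}\Delta p_y\|_L$;
\item $\|B/\sqrt u\|_0$ and, for DT, $\|S_{yy}\|_L$.
\end{enumerate}
The first two groups are controlled by \eqref{bound}, \eqref{H2} and \eqref{tr}. The third reduces to them through the boundary conditions, since $B$ is a multiple of $u\Delta p$ on $\Gamma_0$ and $\kappa S_{yy}=2uS_t-\mathfrak G$ on $\Gamma_L$. So the left side of \eqref{Xbound} is at most $\e^{2(n-N_0-C)}$, and \eqref{Xbound} holds for $n\ge\frac32N_0+C$.

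Finally, $\sup|(p,T,\nabla\phi)|\le\e^{-C}N$. The solution therefore differs from $(\rho_s,u_s,v_s,T_s)$ by $O(\e^{n-C})$ uniformly, and \eqref{Linf} follows.
\end{proof}

\appendix
\section{Linearization and Source Terms}\label{app}

\subsection{Linearization}
We write $\equiv$ for equality up to lower order and negligible terms, and $c$ for coefficients. The linear parts of $\tau-\tau_s$ and $\bu-\bu_s$ are
\[
\dot\tau=\tau_s\Big(\frac T{T_s}-\frac p{p_s}\Big),\qquad\dot\bu=\big(\tau_s\phi_y+m\dot\tau,\ -\tau_s\phi_z+\delta\rho_sv_s\dot\tau\big).
\]
The linear part of $\dv(\bu-\bu_s)$ is $\dot{\mathcal D}=m\dot\tau_z-\tau_{sy}\phi_z+\delta(\rho_sv_s\dot\tau_y+\tau_{st}\phi_y)$. The linear part of \eqref{mom} is that of
\begin{multline}\label{lin}
(m\pa_t+\rho_sv_s\pa_y)\dot\bu+(\phi_y\pa_t-\phi_t\pa_y)\bu_s+\nu^{-1}\nabla p-\mu\Delta\dot\bu-\lambda\nabla\dot{\mathcal D}\\
+(\mu+\lambda)T_s^{-1}\bu_s(\Delta T-\mathcal Q/\kappa).
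\end{multline}
In $\mathcal B$ and $\mathcal Q$, only the terms where $\pa_t$ falls on an unknown can fail to be of lower order. Note that $p_{sy}\phi_t=O(1)\phi_z\equiv0$. Hence
\[
\mathcal Q\equiv m(2T_t-\tau_sp_t)-2T_{sy}\phi_t\equiv2mS_t .
\]
Let $\mathcal T$ denote any expression $u^2(c\,\Theta_t+c\,p_t+c\,(\beta p)_t)$. Since $\tau_sT_{sy}/T_s=\tau_{sy}+\tau_sp_{sy}/p_s$, formulas \eqref{Theta} and \eqref{um} give
\begin{align*}
m\pa_t\dot\bu_1-(\tau_sm)_y\phi_t&\equiv\tau_s(m\phi_{ty}-m_y\phi_t)+\mathcal T\equiv\tau_sm\tilde m\,q_{ty}+\mathcal T,\\
m\pa_t\dot\bu_2&\equiv-\tau_sm\tilde m\,q_{tz}.
\end{align*}
These are the cancellations found in \cite{GW}. They remove the undifferentiated $q_t$, which $N_q$ does not control uniformly. We conclude that
\begin{align}
g&\equiv a\,c\,u^2\np q_t+(\mathcal T,0),\qquad b\equiv\mathcal T,\label{gl}\\
F&\equiv2(u-m)\Theta_t+m\tau_s\big((2\beta-1)p\big)_t+\kappa(1-\beta)(\tau_s-1)\Delta p+\kappa\Delta(T_{sy}\phi/m).\label{Fl}
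\end{align}

\subsection{Proof of Proposition \ref{src}}
\emph{Step 1. Nonlinear terms.} We have $V=\tau\bfm/p^\e$, so third derivatives of $p,T$ enter $\nabla^3V$ only with the factor $\bfm=O(u)$. The product rules in the proof of Lemma \ref{low} bound $V'$, in the norms of \eqref{V}, by $\e^{-C}(N+\e^n)$. This proves \eqref{V}, and the same argument applies to $V/\tau$.

The field $h+k$ is a linear combination of terms $X\np X'$. Either $X\in\{1,\tau\}$ and $X'\in\{\Delta\varphi,\Delta\phi\}$, or $X\in\{V_i,V_i/\tau,\beta u\}$ and $X'$ is a first derivative of $p$ or $T$. The divergence of such a term is $\nabla X\cdot\np X'$, so no derivative is lost. Using $H^1\subset L^4$ and $\nabla V,u\nabla\tau\in L^\infty$, we get
\[
\delta\|\dv(h+k)\|_\cH\le o(1)N+\mathfrak r,
\]
and the nonlinear parts of $h,k$ are at most $\mathfrak r$ in $H^1$. The nonlinear parts of $g,b,F,\mathfrak G$ are negligible. By \eqref{d1}, all these parts contribute only $\mathfrak r$, after enlarging $C$. We omit them and the error $\mathfrak r$ below.

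\emph{Step 2. The terms $g,b,F,\mathfrak G$.} We have $\|(p_t,p_{ty})\|\ls a^2N$, and likewise for $\beta p$. Also $\|u\Theta_t\|\le a^{3/2}N$. Hence
\[
\|\mathcal T/u\|\ls a^{3/2}N,\qquad\|\mathcal T_y\|\ls N'+aN,\qquad\|\mathcal T\|_\cK\ls N,
\]
and $[\mathcal T]\ls N$ by \eqref{br}. By \eqref{gl} and Lemma \ref{low}, the other terms of $g$ and $b$ are $O(aN)$ in $H^1$ and in $\cK$. By \eqref{van}, $b-g_1$ is the sum of some $\mathcal T$ and a function in $H^1_b$ with these bounds. So $[b-g_1]\ls N$, by \eqref{H2} and \eqref{br}.

The four terms in \eqref{Fl} have $\cH$ norms $O(\ell N)$, $O(a^{1/2}N)$, $O(aN)$ and $O(aN)$. Lemmas \ref{lq} and \ref{low} give $\|\mathfrak G\|_{H^1}\ls aN$ and $\|\mathfrak G\|=o(1)N$. Hence $\|\mathfrak G\|_L=o(1)N$.

\emph{Step 3. The terms $h,k$.} Since $\tau_s-1=O(a)$ and $\phi-\varphi=(\tilde m/u-1)\varphi$, we have $\|k\|_{H^1}\ls N'+aN$. Insert \eqref{Theta} into $h$. Both $V_1$ and $V_1/\tau$ equal $u(1+O(a))$, so the terms $\lambda(1-\beta)u\np p_y$ cancel, and so do the terms $\lambda u\Theta_{yy}$. Up to $O(aN)$ in $H^1$, what remains is
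\[
h=\big(0,\ \lambda u\Theta_{zy}+\delta u(c\,p_{zz}+c\,\Theta_{zz})\big).
\]
As $p_{zz}=\Delta p-p_{yy}$, we find $\|h_1\|_{H^1}\ls aN$ and $\|h_2\|_{H^1}\ls N'+aN$. We have now shown
\begin{equation}\label{fb}
\mathfrak d\ls N,\qquad\|f\|+\|f_y\|+\|f_2\|_{H^1}\ls N'+aN .
\end{equation}
This also bounds $\|\curl f\|$. Only $\|\curl f\|_*$ remains.

\emph{Step 4. The dual norm of $\pa_yf_1$.} From \eqref{lin}, $f_1=uX+X'$, where
\[
X'=\mu\big\{\Delta(\tau_s\phi_y-\varphi_y)+2m_y\dot\tau_y+m_{yy}\dot\tau\big\}+\lambda\pa_z(\nabla\tau_s\cdot\np\phi)
\]
collects the terms with no factor $u$. The function $X$ is a bounded combination of $au\,q_{ty}$, $\mathcal T/u$, $\nabla^2(p,\Theta,q)$ and lower order terms. So $\|X\|\ls aN$.

In $X'$, the third derivatives of $\varphi$ have coefficients $O(a)$. The other terms involve $\nabla\varphi,\nabla^2\varphi,dq,\nabla q,\Theta,\Theta_y$, and $d\,p,\,p_y,\,d\beta p,\,(\beta p)_y$. All coefficients have bounded $t$-derivatives, by \eqref{um}. Lemma \ref{lq} handles $\varphi,q,\Theta$, while \eqref{frac} and Lemma \ref{low} handle the pressure terms. We get $|X'|_{1/3}\ls aN$, and \eqref{d2} gives $\|\pa_yf_1\|_*\ls aN$.

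\emph{Step 5. The dual norm of $\pa_zf_2$.} Each term of $\dot\bu_2$ and of $\dot{\mathcal D}$ contains a factor $\delta$ or a derivative $\pa_z$. Hence \eqref{lin} and \eqref{um} give
\[
f_2=(\tau_sm\phi_{zt}-u^2q_{zt})+c_0q_z+X,\qquad|c_0|+|\pa_yc_0|\ls d,\quad|\pa_zc_0|\ls\delta d .
\]
Here $X$ is a bounded combination of terms of $L^2$ norm $O(\delta N)$ and of the $z$-derivatives of
\[
u\nabla^2q,\quad\nabla q,\quad\Theta,\quad u\Theta_y,\quad p,\quad p_y,\quad\beta p,\quad(\beta p)_y .
\]
Since $\pa_z=\delta\pa_t$, the definition of $N$ gives $\|uX\|\ls\delta N$.

The first term of $f_2$ vanishes on $\Gamma_0$, and its quotient by $u$ is $O(aN)$ in $L^2$. By \eqref{d3} it contributes $O(aN)$. By \eqref{d1} the second term contributes
\[
\delta^{-1/2}\big(\|uq_{zz}\|+\delta\|q_z\|\big)\ls\sqrt\delta N .
\]
Both terms are $O(aN)$ in $H^1$, so $\|X\|_{H^1}\ls N'+aN$ by \eqref{fb}. Finally, \eqref{d3} gives $\|X_z\|_*^2\ls N(N'+aN)$. This is the required bound for $\mathfrak D$. \qed

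\begin{thebibliography}{99}
\bibitem{GZ} C. Gao and L. Zhang, \emph{On the steady Prandtl boundary layer expansions}, arXiv:2001.10700.
\bibitem{GM} D. G\'erard-Varet and Y. Maekawa, \emph{Sobolev stability of Prandtl expansions for the steady Navier--Stokes equations}, Arch. Ration. Mech. Anal. 233 (2019); arXiv:1805.02928.
\bibitem{GI} Y. Guo and S. Iyer, \emph{Validity of steady Prandtl layer expansions}, Comm. Pure Appl. Math. 76 (2023); arXiv:1805.05891.
\bibitem{GLMZ} Y. Guo, H. Li, X. Ma and M. Zhang, \emph{Validity of three-dimensional axisymmetric steady Prandtl expansion}, arXiv:2611.02492.
\bibitem{GN} Y. Guo and T. Nguyen, \emph{Prandtl boundary layer expansions of steady Navier--Stokes flows over a moving plate}, Ann. PDE 3 (2017), Art. 10.
\bibitem{GW} Y. Guo and Y. Wang, \emph{Validity of Prandtl expansion for steady compressible Navier--Stokes--Fourier flows}, arXiv:2501.13360.
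\bibitem{GW2} Y. Guo and Y. Wang, \emph{Steady Prandtl layer for compressible fluids}, arXiv:2509.13988.
\bibitem{GY} Y. Guo and Z. Yang, \emph{Asymptotic stability of symmetric flows with viscous inflow boundary condition}, arXiv:2602.17059.
\bibitem{IM} S. Iyer and N. Masmoudi, \emph{Global-in-$x$ stability of steady Prandtl expansions for 2D Navier--Stokes flows}, arXiv:2008.12347.
\bibitem{LYZ} S. Li, T. Yang and Z. Zhang, \emph{Structural stability of boundary layers in the entire subsonic regime}, preprint.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.
\bibitem{MW} A. Mazzucato, D. Wang, W. Wang, Y. Wang and W. Wei, \emph{Validity of steady Prandtl-type expansion in the half-plane with strong suction}, arXiv:2611.38309.
\bibitem{V} A. Valli, \emph{On the existence of stationary solutions to compressible Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987).
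\bibitem{YZ} T. Yang and Z. Zhang, \emph{Linear instability analysis on compressible Navier--Stokes equations with strong boundary layer}, arXiv:2203.17195.
\end{thebibliography}

\end{document}
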